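\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\tc}{\operatorname{tc}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Kn}{K_n^{(k)}}

\begin{document}

\title[Partitioning hypergraphs into monochromatic connected sets]
{Partitioning edge-coloured complete hypergraphs into monochromatic connected sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{05C65 (primary); 05C70, 05D10 (secondary)}
\keywords{Hypergraph partitioning, monochromatic components, Ryser's conjecture}

\begin{abstract}
We study vertex partitions of $r$-edge-coloured complete $k$-uniform hypergraphs into monochromatic connected sets. For every $k\geq 3$ and every sufficiently large $r$, we prove that $r-k+1$ sets suffice, whatever the number of vertices, and that this is best possible. This solves, for large $r$, a problem of Fujita, Furuya, Gy\'arf\'as and T\'oth. For $k=2$ the same bound is the tree partition conjecture of Erd\H{o}s, Gy\'arf\'as and Pyber, which fails for infinitely many $r$.
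\end{abstract}

\maketitle

\section{Introduction}

A set $X$ of vertices of an edge-coloured hypergraph is \emph{connected in colour $c$} if the edges of colour $c$ contained in $X$ form a connected hypergraph on $X$. A single vertex is connected in every colour. For a hypergraph $H$, we write $\tp_r(H)$ for the least $t$ such that every $r$-edge-colouring of $H$ admits a partition of $V(H)$ into at most $t$ sets, each connected in some colour. If the sets may overlap, we write $\tc_r(H)$ instead. We denote the complete $k$-uniform hypergraph on $n$ vertices by $\Kn$.

For graphs, Erd\H{o}s, Gy\'arf\'as and Pyber~\cite{EGP} conjectured that $\tp_r(K_n)\leq r-1$ for all $n$ and all $r\geq 2$, and they verified this for $r=3$. Haxell and Kohayakawa~\cite{HK} came within one of this bound when $n$ is large in terms of $r$, and Bal and DeBiasio~\cite{BD} weakened their assumption on $n$. The covering version of the conjecture is equivalent to the intersecting case of Ryser's conjecture~\cite{Gy77}. The recent counterexamples to the latter~\cite{OAI} therefore show that the last part cannot be saved when $r-1$ is a large prime.

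For $k\geq 3$, covers are completely understood. Gy\'arf\'as~\cite{Gy77} showed that $\tc_k(\Kn)=1$, and Kir\'aly~\cite{Ki} proved the sharp bound $\tc_r(\Kn)\leq\lceil r/k\rceil$ for all $r$ and $n$. Fujita, Furuya, Gy\'arf\'as and T\'oth~\cite{FFGT} settled the partition problem for $2$-edge-coloured hypergraphs of given independence number, and they raised the problem of finding the analogue of Kir\'aly's theorem for partitions. The best published upper bound that we know of is $50rk\log(rk)$ for large $n$, which follows from a theorem of S\'ark\"ozy~\cite{Sa} on loose cycles. More background can be found in the surveys~\cite{DKMS,Gy16}.

We determine the answer exactly when the number of colours is large. It is given by the formula that, for $k=2$, is the conjecture of Erd\H{o}s, Gy\'arf\'as and Pyber.

\begin{theorem}\label{thm:main}
For every $k\geq 3$ there is $r_0$ such that, for all $r\geq r_0$ and all $n$,
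\[
  \tp_r\big(\Kn\big)\leq r-k+1.
\]
Equality holds whenever $n$ is sufficiently large in terms of $k$ and $r$.
\end{theorem}

The following colouring gives the statement about equality. It iterates the device, used for graphs in~\cite{BD,DKMS}, of adding a vertex that disagrees with each possible assignment of colours to the earlier vertices. List the $k$-subsets of $[r]$ as $\Omega_1,\dots,\Omega_N$. Define disjoint sets $V_1,\dots,V_N$ in turn, letting $V_i$ contain at least $r$ vertices of \emph{type} $\sigma$ for each map $\sigma\colon V_1\cup\dots\cup V_{i-1}\to[r]$. By enlarging $V_N$ we can reach any large number of vertices. Given a $k$-set $e$, let $i$ be least with $e\cap V_i\neq\varnothing$ and fix $v_e\in e\cap V_i$. Give $e$ a colour from $\Omega_i$ that differs from $\sigma(v_e)$ for each of the at most $k-1$ types $\sigma$ occurring in $e\setminus V_i$.

Suppose there is a partition into at most $r-k$ monochromatic connected sets. Their colours avoid some $\Omega_i$. Let $\sigma$ send each vertex of $V_1\cup\dots\cup V_{i-1}$ to the colour of its part, and let $z\in V_i$ have type $\sigma$. An edge $e\ni z$ inside the part of $z$ has either a colour from $\Omega_i$ or a colour other than $\sigma(v_e)$, so it does not have the colour of that part. Hence each of the at least $r$ vertices of type $\sigma$ forms a part on its own, a contradiction.

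This construction works for every $r\geq k$, but our proof of the upper bound needs $r$ to be large. We do not know whether Theorem~\ref{thm:main} holds with $r_0=k$.

Section~\ref{sec:prelim} collects the tools that we need. Section~\ref{sec:sketch} describes the proof of the upper bound informally, and Section~\ref{sec:proof} carries it out.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k\geq 3$ is fixed, $r$ is sufficiently large in terms of $k$, and
\[
  M=r^{20k}.
\]
We let $\varphi$ be a colouring of the $k$-subsets of an $n$-set $V$ with colours from $[r]$. We abbreviate $X\cup\{v\}$ and $X\setminus\{v\}$ by $X+v$ and $X-v$.

We use Chernoff's inequality in the following forms (see~\cite[Section~2.1]{JLR}). If $\xi$ is a sum of independent indicator variables, then
\[
  \mathbb{P}(\xi\leq \mathbb{E}\xi/2)\leq e^{-\mathbb{E}\xi/8}
  \qquad\text{and}\qquad
  \mathbb{P}(\xi\geq x)\leq e^{-x}\quad\text{for } x\geq 7\,\mathbb{E}\xi.
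\]
A \emph{sunflower} is a family of sets any two of which have the same intersection, called its \emph{core}.

\begin{theorem}[Erd\H{o}s and Rado~\cite{ER}]\label{thm:sunflower}
Every family of more than $j!\,m^j$ sets of size $j$ contains a sunflower with $m+1$ members.
\end{theorem}

We call a subset of $V$ \emph{negligible} if it has at most $\exp(r^{1/3})$ vertices. The next lemma, which relies on $k\geq 3$, explains the name.

\begin{lemma}\label{lem:negligible}
Every negligible set can be partitioned into at most $r/8$ monochromatic connected sets.
\end{lemma}

\begin{proof}
Let $U\subseteq V$ have size $t\geq k$ and let $x\in U$. Some colour appears on at least $\frac1r\binom{t-1}{k-1}$ edges inside $U$ that contain $x$. If their union has $d+1$ vertices, then
\[
  \frac1r\leq\binom{d}{k-1}\Big/\binom{t-1}{k-1}\leq\Big(\frac{d}{t-1}\Big)^2.
\]
This union is connected, and removing it leaves at most $te^{-1/\sqrt r}$ vertices. Starting from a negligible set, we repeat this until fewer than $k$ vertices are left, and take those as singletons. This gives at most $r^{5/6}+k\leq r/8$ parts.
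\end{proof}

The last lemma of this section covers a set of vertices that may be much larger than the number of options available to each of them.

\begin{lemma}\label{lem:options}
Let $z_1,\dots,z_N$ be distinct vertices. Suppose that for each $i$ we are given
\[
  q_i\geq\max\{M/(4k),\,i/r^4\}
\]
sets, the \emph{options} of $z_i$, which contain $z_i$ and are otherwise pairwise disjoint. Suppose that every option has at most $2k$ vertices and a colour from $[r]$. Then we can choose at most $N$ options that cover $z_1,\dots,z_N$ so that chosen options of different colours are disjoint.
\end{lemma}

\begin{proof}
Mark each vertex independently with probability $r^{-5}$, and give each marked vertex a uniformly random colour. An option $P$ of $z_i$ is \emph{ready} if all vertices of $P-z_i$ are marked and have the colour of $P$. It is \emph{clean} if no vertex of $P-z_i$ is marked. We want the following to hold for every $i$:
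\begin{enumerate}
\item[(a)] some option of $z_i$ is ready;
\item[(b)] at least $q_i/2$ options of $z_i$ are clean;
\item[(c)] at most $q_i/(8k)$ of the vertices $z_1,\dots,z_i$ are marked.
\end{enumerate}
An option is ready with probability at least $r^{-12k}$, and it fails to be clean with probability at most $2kr^{-5}$. The expected number of marked vertices in~(c) is $ir^{-5}\leq q_i/r$. By independence and Chernoff's inequality, each of the three statements fails with probability at most $\exp(-r^{-12k}q_i)$. As $q_i\geq M/(8k)+i/(2r^4)$, the total failure probability is at most $6r^{12k+4}\exp(-r^{8k}/(8k))<1$. Fix an outcome satisfying (a)--(c) for all $i$, and fix a ready option $R_j$ for every unmarked $z_j$.

Go through the marked vertices $z_i$ in increasing order of $i$, skipping those already covered. If $z_i\in R_j$ for some unmarked $z_j$ that is not yet covered, choose one such $R_j$. Otherwise choose a clean option of $z_i$ that is disjoint from all options chosen so far. This is possible by~(b), since by~(c) those options contain at most $q_i/4$ vertices. Finally, choose $R_j$ for every unmarked $z_j$ that is still uncovered.

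Every chosen option covers a new vertex among $z_1,\dots,z_N$, and every unmarked vertex lies in at most one chosen option. If we chose a clean option for $z_i$, then at that time $z_j$ was covered for every $R_j$ containing $z_i$, so no other chosen option contains $z_i$. Any other marked vertex lies only in chosen options of the form $R_j$, and these have its colour.
\end{proof}

\section{A sketch of the proof}\label{sec:sketch}

We distinguish two cases, according to whether $\ln n\leq\exp(r^{1/4})$.

\medskip
\noindent\textit{Few vertices.}
In this case every set whose size is polynomial in $r$ and $\ln n$ is negligible, and far fewer than $r$ parts suffice. We find a vertex $y$ and disjoint sets $H_1,\dots,H_r$ such that $H_c$ is connected in colour $c$ and can take over the role of $y$ in that colour. That is, apart from negligibly many exceptions, every vertex that is robustly joined to $y$ in colour $c$ can be added to $H_c$. We then split the colours into two halves. If each half missed many vertices, then an edge containing $y$ and one missed vertex of each kind would typically have no colour available.

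\medskip
\noindent\textit{Many vertices.}
As in the work of Haxell and Kohayakawa~\cite{HK}, we first set aside a large set $Y$, split at random among the colours, which supplies the connections. It then remains to cover $Z=V\setminus Y$ by small coloured sets, called pieces, without using some $k-1$ of the colours.

We measure how hard it is to cover a vertex $z$ without a set $\Omega$ of $k-1$ colours by the number of other vertices needed to block all suitable pieces through $z$. Let $(u,\Omega_u)$ be the hardest pair. For each colour $d\notin\Omega_u$ we construct a set $Q_d$ such that, for all $v$ outside an exceptional set, either $v$ can be covered with the help of $Q_d$, or $Q_d+v$ is a piece of colour $d$. Let $U$ consist of the vertices for which the second alternative holds for every $d$. An edge of colour $d$ through $u$ inside $U+u$ would extend to an unblocked piece through $u$. So the edges through $u$ inside $U+u$ use only $k-1$ colours, and one colour then covers all of $U+u$.

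We still have to deal with the exceptional vertices. Either they are negligible, or we omit a colour $d$ that occurs last, in a suitable sense, among the hard pairs $(z,\Omega)$. This choice leaves the exceptional vertices with enough options for Lemma~\ref{lem:options}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In view of the construction in the introduction, it suffices to prove the following.

\begin{lemma}\label{lem:main}
For every $n$ and every $\varphi$, the set $V$ can be partitioned into at most $r-k+1$ monochromatic connected sets.
\end{lemma}

The two cases of Section~\ref{sec:sketch} are treated in Subsections~\ref{sec:few} and~\ref{sec:many}.

\subsection{Hypergraphs with few vertices}\label{sec:few}

\begin{proof}[Proof of Lemma~\ref{lem:main} for $\ln n\leq\exp(r^{1/4})$]
By Lemma~\ref{lem:negligible} we may assume that $n>\exp(r^{1/3})$. Put $D=\lceil r^k\ln n\rceil$ and $s=10r$. Then $D\geq 8rs$, and every set of at most $7r^2D$ vertices is negligible.

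For a vertex $y$ and a colour $c$, start with the family of all $(k-1)$-sets $S\subseteq V-y$ with $\varphi(S+y)=c$. As long as some vertex $z$ lies in a remaining set, but not in $D$ remaining sets that pairwise meet only in $z$, delete all remaining sets containing $z$. Call the surviving sets \emph{$(y,c)$-firm}, and let $N_c(y)$ be their union. For $J\subseteq V$ write $N_c(J)=\bigcup_{y\in J}N_c(y)$.

Since $k-1\geq 2$, the sets deleted because of $z$ all meet some set of at most $kD$ vertices other than $z$. Summing over $z$ and $c$, we see that for every $y$ and every $U\subseteq V-y$,
\begin{equation}\label{eq:firm}
  \text{all but $rkD|U|^{k-2}$ of the $(k-1)$-subsets of $U$ are $(y,c)$-firm for some $c$.}
\end{equation}

We claim that there is a partition $V=T\cup X_1\cup\dots\cup X_r$ into non-empty sets with $|T|\geq n/4$ such that the following hold for every colour $c$:
\begin{enumerate}
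\item[(i)] if $z\in N_c(y)$, then some $(y,c)$-firm set $S\ni z$ satisfies $S-z\subseteq X_c$;
\item[(ii)] $|N_c(J)|\leq 4r|N_c(J)\cap X_c|+D|J|$ for every $J\subseteq V$.
\end{enumerate}
Indeed, place the vertices independently, in $T$ with probability $1/2$ and in each $X_c$ with probability $1/(2r)$. For given $c$, $y$ and $z$, statement~(i) fails with probability at most $\exp(-(2r)^{2-k}D)\leq n^{-4}$. For given $c$ and $J$, statement~(ii) can fail only if $|N_c(J)|>D|J|$, and then it fails with probability at most $\exp(-D|J|/(16r))\leq n^{-4|J|}$. The conditions on the sizes fail with probability at most $e^{-n/16}+re^{-n/(2r)}$. A union bound proves the claim. Note that, by~(i), the set $(N_c(y)\cap X_c)+y$ is always connected in colour $c$.

For each colour $c$ in turn we now \emph{select} some vertices of $T$, in two rounds. No vertex is ever selected twice.

In the first round we maintain a partition of $X_c$ into \emph{blocks}, initially singletons. Suppose that, for some unselected $y\in T$, every block misses at least $2s$ vertices of $N_c(y)\cap X_c$. Then we select $y$ and merge all blocks that meet $N_c(y)$. Among these blocks, either two have size at least $s$, or those of size less than $s$ contain at least $2s$ vertices in total. So the sum of $\min\{|K|,s\}$ over all blocks $K$ drops by at least $s$, and the round ends after at most $n/s$ selections. Every block, together with the selected vertices that formed it, is connected in colour $c$. For every $y\in T$ that is still unselected, fix a block $K_c(y)$ that misses fewer than $2s$ vertices of $N_c(y)\cap X_c$.

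In the second round we start with $J_K=\varnothing$ for each block $K$. As long as some unselected $y\in T$ satisfies $K_c(y)=K$ and $|N_c(y)\setminus N_c(J_K)|\geq 4D$, we select $y$ and add it to $J_K$. By~(ii),
\[
  4D|J_K|\leq|N_c(J_K)|\leq 4r\big(|K|+2s|J_K|\big)+D|J_K|\leq 4r|K|+2D|J_K|.
\]
Hence this round selects at most $2rn/D\leq n/s$ vertices. Let $H_K$ consist of $K$, the selected vertices that formed $K$, the set $J_K$ and the set $N_c(J_K)\cap X_c$. By~(ii), every $y\in J_K$ has $|N_c(y)\cap X_c|\geq 3D/(4r)\geq 2s$, so $N_c(y)$ meets $K$. Thus $H_K$ is connected in colour $c$. By~(i), every $z\in N_c(J_K)$ lies in an edge of colour $c$ whose other vertices are in $H_K$.

Altogether at most $2rn/s<n/4$ vertices are selected, so some $y\in T$ is never selected. Fix such a $y$ and put $H_c=H_{K_c(y)}$. The sets $H_1,\dots,H_r$ are pairwise disjoint. Since $y$ was not selected in any second round, all but at most $4D$ vertices of $N_c(y)$ lie in an edge of colour $c$ whose other vertices are in $H_c$.

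Partition $[r]$ into sets $A_1$ and $A_2$ of size at most $\lceil r/2\rceil$, and put
\[
  U_i=(V-y)\setminus\bigcup_{c\in A_i}N_c(y).
\]
For no $c$ does a $(y,c)$-firm set meet both $U_1$ and $U_2$. Let $t=r^2D$. If both sets had at least $2t$ vertices, we could take disjoint $t$-subsets of them. Their union would contain at least $t\binom{t}{k-2}>rkD(2t)^{k-2}$ sets of size $k-1$ meeting both, contrary to~\eqref{eq:firm}. So we may assume that $|U_1|<2t$.

The sets $H_c$ with $c\in A_1$ therefore extend to disjoint monochromatic connected sets that miss at most $2t+4rD+1\leq 7r^2D$ vertices. By Lemma~\ref{lem:negligible} we obtain a partition of $V$ with at most $\lceil r/2\rceil+r/8\leq r-k+1$ parts.
\end{proof}

\subsection{Hypergraphs with many vertices}\label{sec:many}

Assume now that $\ln n>\exp(r^{1/4})$ and, for a contradiction, that $V$ has no partition into at most $r-k+1$ monochromatic connected sets.

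\begin{claim}\label{cl:root}
There are a partition $V=Y\cup Z$ with $Z\neq\varnothing$, a partition $Y=Y_1\cup\dots\cup Y_r$, and a colour $\chi(S)$ for every non-empty $S\subseteq Z$ with $|S|\leq k-1$, such that the following hold whenever $\chi(S)=c$.
\begin{enumerate}
\item[(R1)] Some edge of colour $c$ consists of $S$ and vertices of $Y_c$.
\item[(R2)] For every $F\subseteq Z\setminus S$ with $|F|\leq 2M$, there is a $(k-1)$-set $S'\subseteq Z\setminus F$ with $\varphi(S'+y)=c$ for all $y\in Y$.
\end{enumerate}
\end{claim}

\begin{proof}
Put $m=2M+1$. Start with $Y=V$ and empty families $\cS_1,\dots,\cS_r$. A \emph{$c$-kernel} is a member of $\cS_c$ or the core of a sunflower formed by $m$ members of $\cS_c$. Suppose that, for some $c$, a $(k-1)$-set $S\subseteq V$ contains no $c$-kernel and at least $|Y|/(4r)$ vertices $y\in Y\setminus S$ satisfy $\varphi(S+y)=c$. Then we add $S$ to $\cS_c$ and replace $Y$ by the set of these vertices. We repeat this as long as possible.

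No $\cS_c$ contains a sunflower with $m+1$ members, since the last of them to be added would have contained a $c$-kernel. By Theorem~\ref{thm:sunflower} there are at most $r(k-1)!\,m^{k-1}$ steps, so in the end $|Y|\geq\sqrt n$. At least one step is made, so $Z=V\setminus Y$ is non-empty. Every member of $\cS_c$ lies in $Z$ and forms an edge of colour $c$ with each vertex of $Y$.

Let $\chi(S)$ be a most frequent colour among the edges $S\cup T$ with $T\subseteq Y$, and suppose $\chi(S)=c$. By averaging, there is a set $T'\subseteq Y$ of size $k-1-|S|$ such that $S\cup T'$ forms an edge of colour $c$ with at least $(|Y|-k)/r\geq|Y|/(4r)$ vertices of $Y$. As the process has stopped, $S\cup T'$ contains a $c$-kernel. This kernel lies in $Z$, and hence in $S$. Since $|F|<m$, some member of $\cS_c$ containing the kernel avoids $F$. This proves~(R2).

The sets $T\subseteq Y$ for which $S\cup T$ is an edge of colour $c$ make up at least a $1/r$ fraction of all subsets of $Y$ of their size. So we can find at least $|Y|/(k^2r)$ pairwise disjoint ones. A uniformly random partition of $Y$ thus violates~(R1) with probability at most $n^k\exp(-\sqrt n/(k^2r^{k+1}))<1$.
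\end{proof}

We call a non-empty set $S\subseteq Z$ with $|S|\leq k-1$ a \emph{rooted set} of colour $\chi(S)$, and we write $\chi(v)$ for $\chi(\{v\})$. A \emph{connector} of colour $c$ is a $(k-1)$-subset of $Z$ that forms an edge of colour $c$ with every vertex of $Y$. By~(R1), it is a rooted set of colour $c$.

\begin{definition}[Pieces and packings]
A \emph{piece} of colour $c$ is either a rooted set $S$ of colour $c$, or the union of such a set $S$ with an edge $e\subseteq Z$ of colour $c$ that meets $S$. A piece is always considered together with its colour.

A \emph{packing} is a family $\cP$ of pieces such that pieces of different colours are disjoint and, for every colour $c$ used by $\cP$, either $\cP$ contains a connector of colour $c$ or all its pieces of colour $c$ have a common vertex. It is \emph{anchored} if it contains a connector of every colour it uses. We write $V(\cP)$ for the union of its pieces.
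\end{definition}

Every piece has fewer than $2k$ vertices.

\begin{claim}\label{cl:realise}
If a packing $\cP$ uses $q$ colours and contains a connector, then $Y\cup V(\cP)$ can be partitioned into $q$ monochromatic connected sets.
\end{claim}

\begin{proof}
By~(R1), each piece of colour $c$ becomes connected in colour $c$ when we add a suitable non-empty subset of $Y_c$. The union of these enlarged pieces is connected in colour $c$, through a connector or through a common vertex. The unions for different colours are disjoint. The remaining vertices of $Y$ can be added to a union containing a connector of its colour.
\end{proof}

\begin{claim}\label{cl:saturate}
Let $\cP$ be an anchored packing, let $F\subseteq Z\setminus V(\cP)$ satisfy $|V(\cP)\cup F|\leq M$, and let $C\subseteq[r]$. By adding at most $r$ connectors that avoid $F$ and have colours in $C$, we can obtain an anchored packing $\cP_1$ with the following property. If a piece with a colour $c\in C$ avoids $V(\cP_1)\cup F$, then $\cP_1$ uses $c$.
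\end{claim}

\begin{proof}
If the property fails for $c$, then~(R2) gives a connector of colour $c$ that avoids $F$ and the current packing. We add it and repeat. Each colour is treated at most once, and $M+kr\leq 2M$.
\end{proof}

Apply this with $\cP$ and $F$ empty and $C=\{\chi(v):v\in Z\}$, and then add all uncovered vertices as singleton pieces. By Claim~\ref{cl:realise} we get a partition of $V$ with at most $|C|$ parts. Hence
\begin{equation}\label{eq:loops}
  |\{\chi(v):v\in Z\}|>r-k+1.
\end{equation}

The next claim adapts the argument behind the equality $\tc_k(\Kn)=1$ of Gy\'arf\'as~\cite{Gy77}.

\begin{claim}\label{cl:star}
Let $z\in Z$, $U\subseteq Z-z$ and $\Omega\subseteq[r]$ with $|\Omega|\leq k-1$. Suppose that every rooted set $S$ with $z\in S\subseteq U+z$ has its colour in $\Omega$. If $|\Omega|=k-1$, suppose the same of every edge $e$ with $z\in e\subseteq U+z$. Then, for some $a\in\Omega$, the set $U+z$ is a union of pieces of colour $a$ that contain $z$.
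\end{claim}

\begin{proof}
Suppose not, and consider only rooted sets and edges that lie in $U+z$ and contain $z$. Let $a\in\Omega$. If there is no rooted set of colour $a$, put $v_a=z$. Otherwise every edge of colour $a$ forms a piece together with such a rooted set. In that case some $v_a\in U$ lies in no rooted set and in no edge of colour $a$.

Let $T=\{z\}\cup\{v_a:a\in\Omega\}$. If $|T|\leq k-1$, then $a=\chi(T)$ lies in $\Omega$, contradicting the choice of $v_a$. If $|T|=k$, then $|\Omega|=k-1$ and no $v_a$ equals $z$, so $a=\varphi(T)$ gives the same contradiction.
\end{proof}

Let $z\in Z$ and let $\Omega$ be a set of exactly $k-1$ colours. A \emph{blocker} for $(z,\Omega)$ is a subset of $Z-z$ that meets every piece containing $z$ whose colour is not in $\Omega$. Let $\ell(z,\Omega)$ be the least size of a blocker. There is no blocker precisely when $\chi(z)\notin\Omega$, and then we put $\ell(z,\Omega)=\infty$.

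\begin{claim}\label{cl:unique}
For every $z\in Z$ there is at most one $\Omega$ with $\ell(z,\Omega)\leq M$.
\end{claim}

\begin{proof}
Suppose that $\Omega$ and $\Omega'$ are two such sets, and let $X$ be the union of two corresponding smallest blockers. By Claim~\ref{cl:star}, applied with $\Omega\cap\Omega'$, the set $Z\setminus X$ is a union of pieces of a single colour. By~(R2), some connector of this colour avoids $X$. Hence $V\setminus X$ is connected in this colour by Claim~\ref{cl:realise}. Since $X$ is negligible, we get a partition with at most $1+r/8$ parts, a contradiction.
\end{proof}

Choose a pair $(u,\Omega_u)$ for which $\lambda=\ell(u,\Omega_u)$ is least, and let $X_u$ be a blocker for it of size $\lambda$. Note that $\lambda$ is finite and that $\chi(u)\in\Omega_u$.

Let $d\in[r]\setminus\Omega_u$, let $\Delta\subseteq[r]$ satisfy $|\Delta|\leq r/4$, and let $x\geq 0$ be an integer. A vertex $z\in Z\setminus(X_u+u)$ is a \emph{$(d,\Delta,x)$-candidate} if some set $\Omega$ of $k-1$ colours, called a \emph{witness}, satisfies
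\[
  d\in\Omega,\qquad \Omega\cap\Delta\subseteq\{d\}\qquad\text{and}\qquad \ell(z,\Omega)\leq x.
\]
Let $\mu$ be the least $x$ such that, for all such $d$ and $\Delta$, the number of $(d,\Delta,x)$-candidates is at least $\lambda+k$. Put $\mu=\infty$ if there is no such $x$. We have $\mu\geq\lambda$, and we set $\nu=\max\{\mu,M\}$.

We now choose the set $\Gamma$ of colours to be omitted. A packing is \emph{$\Gamma$-free} if it uses no colour from $\Gamma$. The following claim says that any $r^2\nu$ vertices can be disposed of, in the sense that covering the other vertices would give the forbidden partition.

\begin{claim}\label{cl:omit}
There are a set $\Gamma\subseteq[r]\setminus\Omega_u$ with $|\Gamma|\leq r/4$ and an anchored $\Gamma$-free packing $\cP_0$ with $u\notin V(\cP_0)$ and $|V(\cP_0)|\leq\min\{\lambda,M\}/4$ for which the following holds.

Let $\cP\supseteq\cP_0$ be an anchored $\Gamma$-free packing with $|V(\cP)\setminus V(\cP_0)|\leq 2kr$. Let $F\subseteq Z\setminus V(\cP)$ and $B\subseteq Z\setminus F$ satisfy $|F|\leq 1$ and $|B|\leq r^2\nu$. Then there is an anchored $\Gamma$-free packing $\cP'\supseteq\cP$ that avoids $F$ and has $|V(\cP')|\leq 2k|B|+M$, such that
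\begin{equation}\label{eq:stuck}
  \text{no $\Gamma$-free packing containing $\cP'$ covers $Z\setminus B$.}
\end{equation}
\end{claim}

\begin{proof}
Once $\Gamma$ and $\cP_0$ have been chosen and $\cP$ and $F$ are given, we let $\cP_1$ be the packing provided by Claim~\ref{cl:saturate} for $C=[r]\setminus\Gamma$. The set $F_1=V(\cP_1)\cup F$ has size at most $M/4+3kr+1\leq M/2$. By~\eqref{eq:loops}, some $v\in Z\setminus F$ has $\chi(v)\notin\Gamma$. So $\cP_1$ is not empty, and therefore it contains a connector.

\medskip
\noindent\textit{Case 1: $\mu\leq M$.}
Let $\Gamma$ be any set of $\lfloor r/4\rfloor$ colours outside $\Omega_u$, let $\cP_0$ be empty, and take $\cP'=\cP_1$. Here $B$ is negligible, since $|B|\leq r^2M$. If~\eqref{eq:stuck} failed, then Claim~\ref{cl:realise} and Lemma~\ref{lem:negligible} would give a partition with at most $r-\lfloor r/4\rfloor+r/8\leq r-k+1$ parts.

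\medskip
\noindent\textit{Case 2: $\mu>M$.}
There are $d_0$ and $\Delta_0$ such that fewer than $\lambda+k$ vertices are $(d_0,\Delta_0,x)$-candidates for some $x<\mu$. To see this, consider $x=\mu-1$ if $\mu$ is finite, and $x=|Z|$ otherwise. Let $E$ consist of these vertices together with $X_u$, so that $|E|\leq 2\lambda+k$.

Let $\mathcal{A}$ be the family of all sets $\Omega$ of $k-1$ colours such that $d_0\in\Omega$ and $\Omega-d_0$ avoids $\Delta_0\cup\Omega_u$. Since $k\geq 3$, we have $|\mathcal{A}|\geq r/2$. Every $\Omega\in\mathcal{A}$ is disjoint from $\Omega_u$, so $\ell(u,\Omega)=\infty$. By the definition of $E$, it follows that
\begin{equation}\label{eq:outside}
  \ell(z,\Omega)\geq\mu\qquad\text{for all $\Omega\in\mathcal{A}$ and $z\in Z\setminus E$.}
\end{equation}
By Claim~\ref{cl:unique} and averaging, there is $\Gamma\in\mathcal{A}$ for which the set $P=\{z\in E:\ell(z,\Gamma)\leq M\}$ has size at most $(4\lambda+2k)/r$.

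We choose $\cP_0$ so that it covers $P$. If $P$ is empty, let $\cP_0$ be empty. Otherwise $\lambda\leq M$ and $4\lambda+2k\geq r$, so $\lambda\geq 2k$ and $3k|P|\leq 15k\lambda/r\leq\lambda/4$. Treat the vertices $z\in P$ in turn, skipping those already covered. Since $\ell(z,\Gamma)\geq\lambda>\lambda/4+1$, some piece through $z$ with a colour outside $\Gamma$ avoids $u$ and the vertices covered so far. By~(R2), so does some connector of the same colour. We add both, using at most $3k$ new vertices. This produces $\cP_0$.

Now let $\cP$, $F$ and $B$ be given. List the vertices $z\in B\setminus F_1$ with $\ell(z,\Gamma)<\infty$ as $z_1,\dots,z_N$, so that the numbers $\ell_i=\ell(z_i,\Gamma)$ are non-decreasing. We have $\ell_i\geq\lambda$. We also have $\ell_i>M$, by~\eqref{eq:outside} and because $P\subseteq F_1$. Moreover, $i\leq r^2\ell_i$. Indeed, if $\ell_i<\mu$, then $z_1,\dots,z_i\in E$ by~\eqref{eq:outside}, and so $i\leq 2\lambda+k\leq 3\ell_i$. Otherwise $i\leq|B|\leq r^2\mu\leq r^2\ell_i$.

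For each $i$, take a maximal family of pieces through $z_i$ that avoid $F_1$, have colours outside $\Gamma$ and pairwise meet only in $z_i$. Let $q_i$ be its size. The vertices of these pieces other than $z_i$, together with $F_1$, form a blocker for $(z_i,\Gamma)$. Hence
\[
  q_i\geq\frac{\ell_i-M/2}{2k}\geq\frac{\ell_i}{4k}\geq\max\Big\{\frac{M}{4k},\frac{i}{r^4}\Big\}.
\]
Add to $\cP_1$ the pieces given by Lemma~\ref{lem:options}. Every $v\in B$ that is still uncovered has $\chi(v)\notin\Gamma$, and we add it as a singleton piece. All added pieces avoid $F_1$, so $\cP_1$ contains connectors of their colours. The resulting packing $\cP'$ is anchored and $\Gamma$-free, avoids $F$, has at most $2k|B|+M$ vertices and covers $B$. If~\eqref{eq:stuck} failed, then Claim~\ref{cl:realise} would give a partition of $V$ with at most $r-|\Gamma|=r-k+1$ parts.
\end{proof}

Fix $\Gamma$ and $\cP_0$ as in Claim~\ref{cl:omit}. Since~\eqref{eq:stuck} is false for $B=Z$, we must have $|Z|>r^2\nu$. In particular, $\mu$ is finite.

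We shall repeatedly contradict~\eqref{eq:stuck} by means of the following remark. If we add to an anchored packing $\cP'$ some pieces that avoid $V(\cP')$, have the same colour and share a vertex, then we again obtain a packing.

\begin{claim}\label{cl:distinct}
There are distinct vertices $z_d\notin V(\cP_0)$, for $d\in[r]\setminus\Omega_u$, such that each $z_d$ is a $(d,\Gamma,\mu)$-candidate.
\end{claim}

\begin{proof}
For every $d$, at least $k$ of the $(d,\Gamma,\mu)$-candidates lie outside $V(\cP_0)$. By Hall's theorem, it suffices to show that no $z\notin V(\cP_0)$ is such a candidate for $k$ different colours $d$.

Suppose that $z$ is. A witness has only $k-1$ elements, so there are colours $d\neq d'$ with witnesses $\Omega\neq\Omega'$. The set $\Omega\cap\Omega'$ has at most $k-2$ elements, and $\Omega\cap\Omega'\cap\Gamma\subseteq\{d\}\cap\{d'\}=\varnothing$. Let $B$ be the union of smallest blockers for $(z,\Omega)$ and $(z,\Omega')$, and obtain $\cP'$ from Claim~\ref{cl:omit} with $\cP=\cP_0$ and $F=\{z\}$. By Claim~\ref{cl:star}, the set $Z\setminus(B\cup V(\cP'))$ is a union of pieces through $z$ of a single colour from $\Omega\cap\Omega'$. This contradicts~\eqref{eq:stuck}.
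\end{proof}

Let $\Omega_d$ be a witness for $z_d$, and let $X_d$ be a blocker for $(z_d,\Omega_d)$ of size at most $\mu$. Since $k\geq 3$, we can fix a colour $a_d\in\Omega_d-d$. Recall that $\Omega_d-d$ avoids $\Gamma$.

\begin{claim}\label{cl:switch}
There is an anchored $\Gamma$-free packing $\cP\supseteq\cP_0$ with $u\notin V(\cP)$ and $|V(\cP)\setminus V(\cP_0)|\leq 2kr$ such that, for every $d\in[r]\setminus\Omega_u$, there are sets $D_d,Q_d\subseteq Z$ with the following properties:
\begin{enumerate}
\item[(a)] $X_u+u\subseteq D_d$ and $|D_d|\leq 8k\nu$;
\item[(b)] $Q_d\cap X_u=\varnothing$ and $|Q_d|\leq k-2$;
\item[(c)] $\chi(Q_d+v)\in\{a_d,d\}$ for every $v\in Z\setminus D_d$;
\item[(d)] if $\chi(Q_d+v)=a_d$ for some $v\in Z\setminus D_d$, then $Q_d$ lies in a piece of $\cP$ of colour $a_d$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $R$ consist of $u$ and all the vertices $z_d$. Start with $\cP=\cP_0$ and treat the colours $d$ in turn. Each step will add at most $2k$ vertices to $V(\cP)$, and the only vertex of $R$ that step $d$ may add is $z_d$.

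In step $d$, apply Claim~\ref{cl:omit} to the current $\cP$ with $F=\{z_d\}$ and $B=(X_d\cup X_u\cup R)-z_d$. Note that $|B|\leq 3\nu$. We use the resulting packing $\cP'$ only within this step. Put
\[
  D_d=B\cup V(\cP')\cup\{z_d\}\qquad\text{and}\qquad U_d=Z\setminus D_d.
\]
Then $|D_d|\leq(6k+3)\nu+M+1\leq 8k\nu$. So~(a) holds, and $U_d\neq\varnothing$ because $|Z|>r^2\nu$.

Consider the rooted sets $S$ with $z_d\in S\subseteq U_d+z_d$. They avoid $X_d$, so their colours lie in $\Omega_d$. For $a\in\Omega_d-d$, those of colour $a$ do not cover $U_d$, since otherwise adding them to $\cP'$ would contradict~\eqref{eq:stuck}. Let $v_a\in U_d$ be a vertex that they miss, and put
\[
  Q_d=\{z_d\}\cup\big\{v_a:a\in\Omega_d\setminus\{a_d,d\}\big\}.
\]
Then~(b) holds, as $z_d\notin X_u$. For $v\in U_d$, the rooted set $Q_d+v$ has its colour in $\Omega_d$, and the vertices $v_a$ exclude all colours but $a_d$ and $d$. This gives~(c).

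If $\chi(Q_d+v)=a_d$ for some $v\in U_d$, we add one such set $Q_d+v$ to $\cP$. It avoids $R-z_d$ and the vertices previously covered by $\cP$, which together number at most $M$. By~(R2), some connector of colour $a_d$ avoids them as well, and we add it too. If there is no such $v$, we leave $\cP$ unchanged. This ensures~(d).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main} for $\ln n>\exp(r^{1/4})$]
Take $\cP$, $D_d$ and $Q_d$ from Claim~\ref{cl:switch}. Let $B=\big(\bigcup_d D_d\big)-u$, so that $|B|\leq 8kr\nu\leq r^2\nu$. Apply Claim~\ref{cl:omit} with $F=\{u\}$ to obtain $\cP'$, and put
\[
  W=Z\setminus\big(B\cup V(\cP')\cup\{u\}\big).
\]
For every $v\in W$ such that $\chi(Q_d+v)=a_d$ for some $d$, add one such piece $Q_d+v$ to $\cP'$. By property~(d), the result $\cP''$ is an anchored $\Gamma$-free packing with $V(\cP'')\subseteq V(\cP')\cup W$. Let $U=W\setminus V(\cP'')$. By property~(c),
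\begin{equation}\label{eq:all}
  \chi(Q_d+v)=d\qquad\text{for all $v\in U$ and $d\in[r]\setminus\Omega_u$.}
\end{equation}

The set $U+u$ avoids the blocker $X_u$, so every rooted set $S$ with $u\in S\subseteq U+u$ has its colour in $\Omega_u$. Suppose that an edge $e$ with $u\in e\subseteq U+u$ has a colour $d\notin\Omega_u$, and let $v\in e-u$. By~\eqref{eq:all}, the set $e\cup(Q_d+v)$ is a piece of colour $d$. It contains $u$ and, by property~(b), avoids $X_u$. This is impossible, so every such edge has its colour in $\Omega_u$.

By Claim~\ref{cl:star}, the set $U+u$ is a union of pieces through $u$ of a single colour from $\Omega_u$. This colour is not in $\Gamma$. Adding these pieces to $\cP''$ gives a $\Gamma$-free packing that contains $\cP'$ and covers $Z\setminus B$, contrary to~\eqref{eq:stuck}. This contradiction completes the proof of Lemma~\ref{lem:main}, and hence of Theorem~\ref{thm:main}.
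\end{proof}

\end{document}
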